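\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{The capacities of coalitions in zero-error transmission over noisy channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Shannon capacity $c(G)$ of a graph $G$ is the exponential growth rate of the independence numbers of its strong powers. If $t$ senders own channels with characteristic graphs $G_1,\ldots,G_t$, then a coalition $X\subseteq[t]$ which pools its channels obtains the capacity of the disjoint union $\sum_{i\in X}G_i$. Alon showed that this can far exceed the sum of the individual capacities, and Alon and Lubetzky showed that the coalitions of high capacity can form any prescribed monotone family.

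We determine which capacities the coalitions can have. There are graphs on $n$ vertices with $c(\sum_{i\in X}G_i)=n^{\psi(X)+o(1)}$ for all $X$ if and only if the set function $1/(1-\psi)$ is fractionally subadditive. In the interior of this region, all $2^t-1$ capacities can be prescribed up to an additive constant. This gives the optimal exponents for every system of privileged users. For instance, if all coalitions of fewer than $k$ senders have capacity $n^{o(1)}$, then $m\geq k$ senders can obtain $n^{1-(k-1)/m+o(1)}$, and no more. In particular, a union of sufficiently many graphs of capacity $n^{o(1)}$ can have capacity $n^{1-\epsilon}$, which Keevash and Long showed to be impossible for two graphs. The same construction characterizes the possible exponents of the independence numbers of all products of $t$ graphs.
\end{abstract}

\section{Introduction}\label{sec-intro}

A noisy channel specifies, for each input letter, the set of outputs which that letter may produce. Its characteristic graph $G$ has the input letters as vertices, and joins two of them if they may produce the same output. We call two vertices \emph{confusable} if they are equal or adjacent. The number of messages which can be sent with no risk of error in a single use of the channel is the independence number $\alpha(G)$.

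The strong product $G\cdot H$ is the graph on $V(G)\times V(H)$ in which two pairs are confusable when they are confusable in both coordinates. A zero-error code of length $k$ is then an independent set in the $k$-th power $G^k$. Codes can be concatenated, so $\alpha(G\cdot H)\geq\alpha(G)\alpha(H)$, and the \emph{Shannon capacity}
$$c(G)=\lim_{k\to\infty}\alpha(G^k)^{1/k}=\sup_k\alpha(G^k)^{1/k}$$
is well defined \cite{Shannon}.

Suppose that each sender $i\in[t]=\{1,\ldots,t\}$ owns a channel with characteristic graph $G_i$. A \emph{coalition}, that is, a nonempty set $X$ of senders, may pass each letter through the channel of any of its members. The graph of the resulting channel is the disjoint union $\sum_{i\in X}G_i$. Shannon conjectured that its capacity is always $\sum_{i\in X}c(G_i)$. Alon \cite{Alon} refuted this with two graphs on $n$ vertices, each of capacity $n^{o(1)}$, whose union has capacity at least $2\sqrt n$. Alon and Lubetzky \cite{ALpriv} then proved that for every family $\cF$ of coalitions there are graphs on $n$ vertices such that a coalition containing some $F\in\cF$ has capacity at least $n^{1/|F|}$, while every other coalition has capacity $n^{o(1)}$.

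These results tell us which coalitions can gain from cooperation, and leave open how much they can gain. Alon asked whether the union of two graphs of capacity at most $n^\epsilon$ can have capacity $n^{1-\epsilon}$. Keevash and Long \cite{KL} showed that it cannot: for two graphs of capacity $n^{o(1)}$, the exponent $1/2$ is the best possible. We know of no published example that exceeds this exponent, with any fixed number of graphs.

We give a complete answer on the polynomial scale, for any number of senders. Let $\cP$ be the set of all coalitions. Call a function $\psi:\cP\to[0,1]$ \emph{achievable} if for every $n$ there are graphs $G_1,\ldots,G_t$, each on $n$ vertices, such that as $n\to\infty$,
$$c\Big(\sum_{i\in X}G_i\Big)=n^{\psi(X)+o(1)}\qquad\mbox{for all }X\in\cP.$$
A \emph{fractional cover} of $X$ is a function $w:\cP\to[0,\infty)$ with $\sum_{Y\ni i}w(Y)\geq1$ for all $i\in X$. A function $\rho:\cP\to[0,\infty]$ is \emph{fractionally subadditive} (see, e.g., \cite{Feige}) if $\rho(X)\leq\sum_Yw(Y)\rho(Y)$ for every $X$ and every fractional cover $w$ of $X$. We use the conventions $1/0=\infty$ and $0\cdot\infty=0$. Our main result, proved in Section \ref{sec-coalitions}, is the following.

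\begin{theorem}\label{thm-main}
Let $t$ be fixed. A function $\psi:\cP\to[0,1]$ is achievable if and only if $1/(1-\psi)$ is fractionally subadditive, that is, if and only if
$$\frac1{1-\psi(X)}\leq\sum_{Y\in\cP}w(Y)\cdot\frac{1}{1-\psi(Y)}$$
for every coalition $X$ and every fractional cover $w$ of $X$.
\end{theorem}

The achievable functions form a subset of $\mathbb{R}^{\cP}$ which is the closure of its interior. At interior points we can prescribe the capacities themselves, up to a bounded error.

\begin{theorem}\label{thm-additive}
Let $\psi$ be an interior point of the set of achievable functions, and let $\gamma_n(X)=n^{\psi(X)+o(1)}$ be arbitrary real numbers. For every large $n$ there are graphs $G_1,\ldots,G_t$, each on $n$ vertices, such that
$$\Big|\,c\Big(\sum_{i\in X}G_i\Big)-\gamma_n(X)\Big|<2^{t-1}\qquad\mbox{for all }X\in\cP.$$
\end{theorem}

Theorem \ref{thm-main} determines the optimal exponents in the setting of \cite{ALpriv}, and shows that one assignment of channels attains them for all coalitions at once. Given a family $\cF$, call a coalition \emph{privileged} if it contains a member of $\cF$.

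\begin{corollary}\label{cor-access}
Let $\cF$ be a family of subsets of $[t]$, each of size at least $2$. Let $\tau(X)$ be the least total weight of a fractional cover of $X$ supported on unprivileged coalitions.
\begin{enumerate}
\item There are graphs on $n$ vertices with $c(\sum_{i\in X}G_i)=n^{1-1/\tau(X)+o(1)}$ for all $X\in\cP$. In particular, every unprivileged coalition has capacity $n^{o(1)}$.
\item If graphs on $n$ vertices give every unprivileged coalition capacity $n^{o(1)}$, then $c(\sum_{i\in X}G_i)\leq n^{1-1/\tau(X)+o(1)}$ for all $X\in\cP$.
\end{enumerate}
\end{corollary}

When $\cF$ consists of all sets of size $k$, a coalition of $m\geq k$ senders has $\tau=m/(k-1)$. Its optimal exponent is thus $1-(k-1)/m$, compared with the exponent $1/k$ guaranteed in \cite{ALpriv}. The case $k=2$ gives $t$ graphs of capacity $n^{o(1)}$ whose union has capacity $n^{1-1/t+o(1)}$. So the answer to Alon's question becomes positive once more than $1/\epsilon$ graphs are allowed.

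The construction also describes the codes of every finite length. Let $\N=\{0,1,2,\ldots\}$. For $\lambda\in\N^t$ write $G^\lambda=G_1^{\lambda_1}\cdots G_t^{\lambda_t}$ and $|\lambda|=\sum_i\lambda_i$, where an empty product is a single vertex. Any two graphs satisfy
\begin{equation}\label{eq-trivial}
\alpha(G)\alpha(H)\leq\alpha(G\cdot H)\leq\alpha(G)|V(H)|,
\end{equation}
the upper bound following by splitting an independent set according to its second coordinate. In Section \ref{sec-products} we show that on the polynomial scale there are no further restrictions.

\begin{proposition}\label{prop-products}
For a function $\phi:\N^t\to[0,\infty)$, the following are equivalent.
\begin{enumerate}
\item For every $\epsilon>0$ and every large $n$ there are graphs $G_1,\ldots,G_t$ on $n$ vertices with $|\log_n\alpha(G^\lambda)-\phi(\lambda)|\leq\epsilon|\lambda|$ for all $\lambda\in\N^t$.
\item $\phi(\lambda)+\phi(\mu)\leq\phi(\lambda+\mu)\leq\phi(\lambda)+|\mu|$ for all $\lambda,\mu\in\N^t$.
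\end{enumerate}
\end{proposition}

For $t=1$ this characterizes the exponents of the sequences $\alpha(G^k)$, studied in \cite{AO,ALpowers}. The closest earlier result is due to Chen, Chen, Liang, Mao and Zuoning \cite{Chen}. They replaced the repetition code of \cite{ALpriv} by evaluations of polynomials, and realized $\phi(k)=\max\{0,k-k_0\}$ for $k\leq2k_0$, that is, up to the exponent $1/2$ per letter. They left the range $k>2k_0$ open.

We borrow several ideas. Our upper bounds on the constructed graphs use the rank bound of Haemers \cite{Haemers}, over different fields as in \cite{Alon}, and with primes attached to coalitions as in \cite{ALpriv}. Defining adjacency by congruences goes back to Frankl and Wilson \cite{FW}, and recognizing $0$ among $0,\ldots,s$ by two prime powers of order $\sqrt s$ is the device of \cite{BBR} (see also \cite{Grolmusz}). The necessity part of Theorem \ref{thm-main} extends the bound of \cite{KL}. The step which takes us past the exponent $1/2$ is to impose congruences at all the nodes of a tree.

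Our results concern capacities which are powers of $n$. They do not settle whether $c(G+H)$ is bounded by a function of $c(G)$ and $c(H)$. Moreover, our $n^{o(1)}$ bounds for unprivileged coalitions are weaker than the bound $\exp(O(\sqrt{\log n\log\log n}))$ of \cite{ALpriv}.

\section{Graphs of low capacity whose products contain large codes}\label{sec-construction}

We first recall the rank bound.

\begin{definition}
For a graph $G$ and a prime $p$, let $\rk_p(G)$ be the least rank over $\Z_p$ of a matrix $M$, indexed by $V(G)\times V(G)$, such that $M(x,x)\neq0$ for all $x$, and $M(x,y)=0$ whenever $x$ and $y$ are not confusable.
\end{definition}

\begin{theorem}[\cite{Haemers}]\label{thm-haemers}
For all graphs $G,H$ and every prime $p$,
$$\alpha(G)\leq c(G)\leq\rk_p(G)\qquad\mbox{and}\qquad\rk_p(G\cdot H)\leq\rk_p(G)\rk_p(H).$$
\end{theorem}

It is immediate from the definition that $\rk_p(G)\leq|V(G)|$, that $\rk_p(G+H)\leq\rk_p(G)+\rk_p(H)$, and that $\rk_p$ does not increase on passing to an induced subgraph.

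Fix a prime $q$ and a positive integer $\ell$, and let $s$ be large. Consider the rooted tree of depth $\ell$ in which every internal node has $s$ children. Its $s^\ell$ leaves have height $0$, and its root has height $\ell$. Let $V$ be the set of all functions from the leaves to $\Z_q$, and put
$$N=|V|=q^{s^\ell}.$$
A node $v$ is \emph{active} in $z\in V$ if $z$ is nonzero on some leaf of the subtree rooted at $v$. For an internal node $v$, let $\deg_v(z)$ be the number of its children which are active in $z$.

For a prime $p$, let $\hat p$ be the least power of $p$ exceeding $\sqrt s$, so that $\sqrt s<\hat p\leq p\sqrt s$. We say that $z$ is \emph{$p$-divisible} if
$$\deg_v(z)\equiv0\pmod{\hat p}\qquad\mbox{for every internal node }v.$$
For a finite set $P$ of primes, let $H_P$ be the graph on $V$ in which distinct $x,y$ are adjacent if and only if $x-y$ is $p$-divisible for some $p\in P$. In particular, $H_\emptyset$ has no edges.

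\begin{lemma}\label{lem-rank}
If $p\in P$, then $\rk_p(H_P)\leq N^{\ell p\log_q(sq)/\sqrt s}$. For fixed $p,q,\ell$ this is $N^{o(1)}$ as $s\to\infty$.
\end{lemma}

\begin{proof}
For every integer $d\geq0$ we have, in $\Z_p$,
\begin{equation}\label{eq-binomial}
\sum_{k=0}^{\hat p-1}(-1)^k\binom dk=
\begin{cases}1&\mbox{if }\hat p\mbox{ divides }d,\\0&\mbox{otherwise.}\end{cases}
\end{equation}
Indeed, $(1+\xi)^{\hat p}=1+\xi^{\hat p}$ in $\Z_p[\xi]$, so the coefficients of degree less than $\hat p$ in $(1+\xi)^d$ depend only on $d$ modulo $\hat p$. For $0\leq d<\hat p$, the identity follows from the binomial theorem.

Let $e_u(x,y)$ be $1$ if the node $u$ is active in $x-y$, and $0$ otherwise. For a node $v$ of height $h\geq1$, define a matrix over $\Z_p$ by
$$M_v(x,y)=\sum_J(-1)^{|J|}\prod_{u\in J}e_u(x,y),$$
where $J$ ranges over the sets of fewer than $\hat p$ children of $v$. By \eqref{eq-binomial}, $M_v(x,y)$ is $1$ if $\hat p$ divides $\deg_v(x-y)$, and $0$ otherwise. The term corresponding to $J$ depends on $x$ only through its values on $|J|s^{h-1}$ leaves, so it has at most $q^{|J|s^{h-1}}$ distinct rows. Therefore
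$$\operatorname{rank}M_v\leq\sum_{k=0}^{\hat p-1}\big(sq^{s^{h-1}}\big)^k\leq(sq)^{\hat ps^{h-1}}.$$

Let $M$ be the entrywise product of the matrices $M_v$ over all internal nodes. Then $M(x,y)$ is $1$ if $x-y$ is $p$-divisible, and $0$ otherwise. Thus $M$ has ones on the diagonal, and vanishes on the pairs which are not confusable in $H_P$. Rank is submultiplicative under entrywise products, and there are $s^{\ell-h}$ nodes of height $h$. Hence
$$\operatorname{rank}M\leq(sq)^{\ell\hat ps^{\ell-1}}=N^{\ell\hat p\log_q(sq)/s},$$
and the lemma follows since $\hat p\leq p\sqrt s$.
\end{proof}

In the codes of \cite{Alon,ALpriv}, all the cooperating senders transmit the same letter. A single integer is then subject to the congruences of all their graphs. In a code of high rate the senders transmit different letters, and their congruences concern different integers. The next proof shows that these integers nevertheless coincide at a node which is active for as few senders as possible. As a result, each level of the tree increases that minimum number by one.

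\begin{lemma}\label{lem-code}
Let $0\leq r\leq m\leq\min\{q,\ell\}$, and let $P_1,\ldots,P_m$ be finite sets of primes such that no prime belongs to more than $r$ of them. Then
$$\alpha(H_{P_1}\cdots H_{P_m})\geq N^{m-r}.$$
\end{lemma}

\begin{proof}
The cases $r=0$ and $r=m$ are trivial, so assume $0<r<m$. Let $C\subseteq\Z_q^m$ be the Reed--Solomon code obtained by evaluating the polynomials of degree less than $m-r$ at $m$ distinct points of $\Z_q$. It is a linear space of size $q^{m-r}$, and each of its nonzero words has more than $r$ nonzero entries. Define
$$I=\{(x_1,\ldots,x_m)\in V^m:(x_1(u),\ldots,x_m(u))\in C\mbox{ for every leaf }u\}.$$
This is a linear space of size $N^{m-r}$. We show that it is independent.

Let $(z_1,\ldots,z_m)\in I$ be the difference of two confusable members of $I$. For each $j$ with $z_j\neq0$, choose $p_j\in P_j$ such that $z_j$ is $p_j$-divisible. For a node $v$, put
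$$A(v)=\{j\in[m]:v\mbox{ is active in }z_j\}.$$
We claim that for every node $v$ of height $h$,
\begin{equation}\label{eq-claim}
A(v)=\emptyset\qquad\mbox{or}\qquad|A(v)|>r+h.
\end{equation}
For $h=0$ this holds by the choice of $C$. Let $h\geq1$, assume the claim for height $h-1$, and suppose that $v$ has height $h$ and $0<|A(v)|\leq r+h$.

The set $A(v)$ is the union of the sets $A(u)$ over the children $u$ of $v$. By the induction hypothesis, each nonempty $A(u)$ has at least $r+h$ elements, and hence equals $A(v)$. Let $d$ be the number of children with $A(u)\neq\emptyset$. Then $1\leq d\leq s$, $|A(v)|=r+h$, and
$$\deg_v(z_j)=d\qquad\mbox{for every }j\in A(v).$$
Since $|A(v)|>r$, there are $j,j'\in A(v)$ with $p_j\neq p_{j'}$. The coprime numbers $\hat p_j$ and $\hat p_{j'}$ both divide $d$, so $d\geq\hat p_j\hat p_{j'}>s$. This contradiction proves \eqref{eq-claim}.

The root has height $\ell\geq m$, so by \eqref{eq-claim} it is active in none of the $z_j$. Thus $z_1=\cdots=z_m=0$, as required.
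\end{proof}

For example, take $t$ distinct primes $p_1,\ldots,p_t$ and $q,\ell\geq t$. Each graph $H_{\{p_i\}}$ has capacity $N^{o(1)}$, whereas their product has an independent set of size $N^{t-1}$. Their union therefore has capacity at least $N^{1-1/t}$.

Two remarks will let us control the number of vertices. First, $(s+1)^\ell/s^\ell\to1$. Hence, for fixed positive integers $b,D$ and every large $n$, the largest $s$ with $DN^b\leq n$ satisfies $N^b=n^{1-o(1)}$. Second, a graph can be \emph{padded} to any larger size by replacing one vertex with a clique of copies of it. This does not change the independence number of any graph built from it by sums and products, since identifying the copies preserves both confusability and non-confusability.

\section{Prescribing the capacities of all coalitions}\label{sec-coalitions}

For $\lambda\in\mathbb{R}^t$ and $Y\subseteq[t]$, write $\lambda(Y)=\sum_{i\in Y}\lambda_i$. We use the standard dual form of fractional subadditivity (cf.\ \cite{Feige}), and include a proof since infinite values are allowed.

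\begin{lemma}\label{lem-dual}
Let $\delta:\cP\to[0,1]$. Then $1/\delta$ is fractionally subadditive if and only if for every $X\in\cP$ there is a probability vector $\lambda$, supported on $X$, such that
\begin{equation}\label{eq-dual}
\lambda(Y)\delta(Y)\leq\delta(X)\qquad\mbox{for all }Y\in\cP.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\lambda$ satisfies \eqref{eq-dual}, and let $w$ be a fractional cover of $X$. We may assume that $\delta(Y)>0$ whenever $w(Y)>0$, as otherwise there is nothing to prove. Summing over these $Y$,
$$1\leq\sum_Yw(Y)\lambda(Y)\leq\delta(X)\sum_Y\frac{w(Y)}{\delta(Y)},$$
which is the required inequality.

Conversely, suppose that there is no such $\lambda$ for some $X$. By the minimax theorem, there is a probability distribution $\pi$ on $\cP$ for which
$$a=\min_{i\in X}\sum_{Y\ni i}\pi(Y)\delta(Y)>\delta(X).$$
Then $w(Y)=\pi(Y)\delta(Y)/a$ is a fractional cover of $X$, and the sum of $w(Y)/\delta(Y)$ over its support is at most $1/a<1/\delta(X)$.
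\end{proof}

Fix distinct primes $p_Y$, one for each $Y\in\cP$. The next lemma gives the sufficiency part of Theorem \ref{thm-main}. For Theorem \ref{thm-additive}, it will be important that the same primes serve for every $\psi$.

\begin{lemma}\label{lem-realize}
Let $\psi:\cP\to[0,1]$ be such that $1/(1-\psi)$ is fractionally subadditive, and let $\epsilon>0$. For every large $n$ there are graphs $G_1,\ldots,G_t$, each on at most $n/2^t$ vertices, such that for all $X\in\cP$,
$$n^{\psi(X)-\epsilon}\leq c\Big(\sum_{i\in X}G_i\Big)\leq\rk_{p_X}\Big(\sum_{i\in X}G_i\Big)\leq n^{\psi(X)+\epsilon}.$$
\end{lemma}

\begin{proof}
Put $\delta=1-\psi$. Fix an integer $b>t/\epsilon$, a prime $q\geq b^2$, and $\ell=b^2$. Choose the largest $s$ with $2^tN^b\leq n$, so that $N^b=n^{1-o(1)}$. For $i\in[t]$ and $a\in[b]$, define
$$P(i,a)=\{p_Y:i\in Y,\ a\leq b\delta(Y)\},\qquad G_i=H_{P(i,1)}\cdots H_{P(i,b)}.$$
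Each $G_i$ has $N^b$ vertices.

Fix $X\in\cP$. For $i\in X$, the prime $p_X$ belongs to $\lfloor b\delta(X)\rfloor$ of the sets $P(i,a)$. Apply Lemma \ref{lem-rank} to the corresponding factors of $G_i$, and the trivial bound $N$ to the others. This gives
$$\rk_{p_X}\Big(\sum_{i\in X}G_i\Big)\leq tN^{b\psi(X)+1+o(1)}\leq n^{\psi(X)+1/b+o(1)}.$$

For the lower bound, take $\lambda$ as in Lemma \ref{lem-dual}. Round each entry of $b\lambda$ up or down to obtain $\kappa\in\N^t$, supported on $X$, with $|\kappa|=b$. The graph $G^\kappa$ is a product of $b^2$ graphs of the form $H_P$. By \eqref{eq-dual}, the number of these factors with $p_Y\in P$ is
$$\kappa(Y)\lfloor b\delta(Y)\rfloor\leq(b\lambda(Y)+t)\,b\delta(Y)\leq b^2\delta(X)+tb.$$
Lemma \ref{lem-code} now yields $\alpha(G^\kappa)\geq N^{b^2\psi(X)-tb}$. As $G^\kappa$ is an induced subgraph of $(\sum_{i\in X}G_i)^b$,
$$c\Big(\sum_{i\in X}G_i\Big)\geq N^{b\psi(X)-t}\geq n^{\psi(X)-t/b-o(1)}.$$
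Since $t/b<\epsilon$, both bounds hold for large $n$.
\end{proof}

\begin{proof}[\textbf{\em Proof of Theorem \ref{thm-main}}]
If $1/(1-\psi)$ is fractionally subadditive, apply Lemma \ref{lem-realize} with $\epsilon$ tending to $0$ sufficiently slowly, and pad the graphs to $n$ vertices.

For the converse, let $G_1,\ldots,G_t$ be any graphs on $n$ vertices, write $c_Y=c(\sum_{i\in Y}G_i)$, and fix $X\in\cP$. The graph $(\sum_{i\in X}G_i)^k$ is a disjoint union of at most $t^k$ graphs $G^\kappa$, where $\kappa$ is supported on $X$ and $|\kappa|=k$. Choose $\kappa$ so that $\alpha(G^\kappa)$ is the largest among them. For any $Y\in\cP$, the product of the factors of $G^\kappa$ with indices in $Y$ is an induced subgraph of $(\sum_{i\in Y}G_i)^{\kappa(Y)}$, so its independence number is at most $c_Y^{\kappa(Y)}$. By \eqref{eq-trivial},
$$\alpha\Big(\Big(\sum_{i\in X}G_i\Big)^k\Big)\leq t^k\alpha(G^\kappa)\leq t^kc_Y^{\kappa(Y)}n^{k-\kappa(Y)}.$$
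Take $k$-th roots, and let $k\to\infty$ along a subsequence on which $\kappa/k$ converges. We obtain a probability vector $\lambda$, supported on $X$, with
$$c_X\leq tn\,(c_Y/n)^{\lambda(Y)}\qquad\mbox{for all }Y\in\cP.$$

Now suppose that $\log_nc_Y\to\psi(Y)$ for all $Y$, along some sequence of values of $n$ tending to infinity. Passing to a subsequence on which $\lambda$ converges, we get $\psi(X)\leq1-\lambda(Y)(1-\psi(Y))$ for the limit vector and all $Y$. This is \eqref{eq-dual} for $\delta=1-\psi$, and Lemma \ref{lem-dual} completes the proof.
\end{proof}

\begin{proof}[\textbf{\em Proof of Corollary \ref{cor-access}}]
Singletons are unprivileged, so $1\leq\tau(X)\leq|X|$, and $\tau(X)=1$ if $X$ is unprivileged. Let $w_Y$ be a cover attaining $\tau(Y)$. If $w$ is a fractional cover of $X$, then so is $\sum_Yw(Y)w_Y$, and this cover is supported on unprivileged coalitions. Hence $\tau$ is fractionally subadditive, and the first statement follows from Theorem \ref{thm-main}.

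For the second statement, consider any subsequence along which the exponents of all the capacities converge, say to $\psi$. The values of $\psi$ lie in $[0,1]$, and the proof above shows that $1/(1-\psi)$ is fractionally subadditive. This function equals $1$ on unprivileged coalitions, so $1/(1-\psi(X))\leq\tau(X)$ for all $X$.
\end{proof}

To pass from exponents to the capacities themselves we use the Poincar\'e--Miranda theorem (see \cite{Kulpa}). It states that continuous real functions $f_1,\ldots,f_d$ on a closed box in $\mathbb{R}^d$ have a common zero, provided that each $f_j$ is nonpositive on the face where the $j$-th coordinate is least and nonnegative on the opposite face. We also need the fact that for every vertex $v$ of a graph $G$,
\begin{equation}\label{eq-vertex}
c(G-v)\leq c(G)\leq c(G-v)+1,
\end{equation}
where the graph with no vertices has capacity $0$. To see the upper bound, split an independent set in $G^k$ according to the set of positions occupied by $v$. This gives $\alpha(G^k)\leq\sum_j\binom kj\alpha((G-v)^j)\leq(c(G-v)+1)^k$.

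\begin{proof}[\textbf{\em Proof of Theorem \ref{thm-additive}}]
Choose $\theta>0$ such that every function which differs from $\psi$ by at most $2\theta$ in each coordinate is achievable. For $Y\in\cP$, let $\psi_Y$ equal $\psi+2\theta$ at $Y$ and $\psi-2\theta$ at all other coalitions. By Theorem \ref{thm-main} we may apply Lemma \ref{lem-realize} to $\psi_Y$, with $\epsilon=\theta$. Denote the resulting graphs by $G_{1,Y},\ldots,G_{t,Y}$. Arrange all their vertices in one list, and let $m_Y$ be its length.

Let $a=(a_Y)_{Y\in\cP}$ be an integer point of the box $\prod_Y[0,m_Y]$. Keep the first $a_Y$ vertices of the list of each $Y$, and let $G_i(a)$ be the subgraph of $\sum_YG_{i,Y}$ induced on the vertices kept. It has at most $n$ vertices. Put
$$f_X(a)=c\Big(\sum_{i\in X}G_i(a)\Big)-\gamma_n(X).$$
Let $n$ be large. If $a_X=m_X$, then $\sum_{i\in X}G_i(a)$ contains $\sum_{i\in X}G_{i,X}$ as an induced subgraph, so
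$$f_X(a)\geq n^{\psi(X)+\theta}-\gamma_n(X)>0.$$
If $a_X=0$, we bound all the remaining summands over the single field $\Z_{p_X}$:
$$f_X(a)\leq\sum_{Y\neq X}\rk_{p_X}\Big(\sum_{i\in X}G_{i,Y}\Big)-\gamma_n(X)\leq2^tn^{\psi(X)-\theta}-\gamma_n(X)<0.$$

By \eqref{eq-vertex}, changing one coordinate of $a$ by $1$ changes each $f_X$ by at most $1$. Extend the functions $f_X$ to the whole box by multilinear interpolation on each unit cube. The extensions are continuous, are $1$-Lipschitz in each coordinate, and have the same signs as above on the faces $a_X=0$ and $a_X=m_X$. They therefore have a common zero. At a nearest integer point $a$,
$$|f_X(a)|\leq|\cP|/2<2^{t-1}\qquad\mbox{for all }X\in\cP.$$
Finally, $\psi(\{i\})\geq2\theta$, so $\gamma_n(\{i\})\to\infty$ and each $G_i(a)$ has at least one vertex. Padding these graphs to $n$ vertices completes the proof.
\end{proof}

Let us also verify that the interior points are dense among the achievable functions. We work with $\rho=1/(1-\psi)$. The function $\rho_0(X)=|X|+1$ satisfies
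$$\frac{|X\cap Y|}{\rho_0(Y)}<\frac{|X|}{\rho_0(X)}\qquad\mbox{for all }Y\neq X.$$
By Lemma \ref{lem-dual}, with $\lambda$ uniform on $X$, every function close to $\rho_0$ is fractionally subadditive. The same lemma shows that if $\rho\geq1$ is fractionally subadditive, then so is $\min\{\rho,K\}$ for $K\geq1$. As the property is preserved by sums and positive multiples, $\min\{\rho,K\}+\rho_0/K$ corresponds to an interior point, and it tends to $\rho$ as $K\to\infty$.

\section{Prescribing the independence numbers of all products}\label{sec-products}

We begin with a uniform version of Fekete's lemma, which reduces the lower bounds in Proposition \ref{prop-products} to finitely many products. Vectors are compared coordinatewise.

\begin{lemma}\label{lem-fekete}
Let $\phi$ satisfy the second condition of Proposition \ref{prop-products}, and let $\epsilon>0$. There is an integer $K\geq1$ such that for every $\lambda\in\N^t$ one can find $a\in\N$ and $\nu\in\N^t$ with
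$$|\nu|\leq K,\qquad a\nu\leq\lambda,\qquad a\phi(\nu)\geq\phi(\lambda)-\epsilon|\lambda|.$$
\end{lemma}

\begin{proof}
The condition implies that $\phi(0)=0$ and $\phi(\lambda)\leq|\lambda|$. Fix an integer $B\geq2(t+1)/\epsilon$. For each of the finitely many $\beta\in\N^t$ with $|\beta|=B$, choose a positive integer $k_\beta$ such that $\phi(k\beta)/k\leq\phi(k_\beta\beta)/k_\beta+1$ for all $k\geq1$. Let $K$ be at least $B+t$, and at least $Bk_\beta\max\{1,2/\epsilon\}$ for every $\beta$.

If $|\lambda|\leq K$, take $a=1$ and $\nu=\lambda$. Otherwise, put $j=\lfloor|\lambda|/(B+t)\rfloor\geq1$. Then $\sum_i\lfloor\lambda_i/j\rfloor\geq B$, so $j\beta\leq\lambda$ for some $\beta$ with $|\beta|=B$. Take $\nu=k_\beta\beta$ and $a=\lfloor j/k_\beta\rfloor$. We have $ak_\beta\leq|\lambda|/B$ and $|\lambda|-a|\nu|\leq t|\lambda|/B+Bk_\beta$. Hence
$$\phi(\lambda)\leq\phi(a\nu)+|\lambda|-a|\nu|\leq a\phi(\nu)+\frac{(t+1)|\lambda|}B+Bk_\beta\leq a\phi(\nu)+\epsilon|\lambda|,$$
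as required.
\end{proof}

\begin{proof}[\textbf{\em Proof of Proposition \ref{prop-products}}]
The first condition implies the second by \eqref{eq-trivial}. Assume the second condition, and put $R(\lambda)=|\lambda|-\phi(\lambda)$. The function $R$ is nondecreasing and subadditive, and $0\leq R(\lambda)\leq|\lambda|$. Let $K$ be given by Lemma \ref{lem-fekete} for $\epsilon/2$, and fix an integer $b>1/\epsilon$.

Take pairwise disjoint sets $U_\nu$, one for each $\nu\in\N^t$ with $1\leq|\nu|\leq K$. The set $U_\nu$ has $|\nu|$ elements, of which $\nu_i$ are \emph{owned} by sender $i$. Let $U$ be their union. A \emph{selection} is a set $\sigma\subseteq U\times[b]$ which has exactly $\lfloor bR(\nu)\rfloor$ elements in $U_\nu\times[b]$ for every $\nu$. Assign distinct primes $p_\sigma$ to the selections, and define
$$P(u,a)=\{p_\sigma:(u,a)\in\sigma\},\qquad F_u=H_{P(u,1)}\cdots H_{P(u,b)}.$$
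Here $\ell=Kb$, $q\geq Kb$ is a fixed prime, and $s$ is the largest integer with $|U|N^b\leq n$. Let $G_i$ be the disjoint union of the graphs $F_u$ over all $u$ owned by $i$. It suffices to estimate $\alpha(G^\lambda)$ for these graphs, since they can then be padded to $n$ vertices.

We start with the lower bound. If $1\leq|\nu|\leq K$, then $G^\nu$ contains $\prod_{u\in U_\nu}F_u$ as an induced subgraph. This is a product of $b|\nu|$ graphs $H_P$, and each prime $p_\sigma$ occurs in exactly $\lfloor bR(\nu)\rfloor$ of them. Lemma \ref{lem-code} gives $\alpha(G^\nu)\geq N^{b\phi(\nu)}$, and this also holds for $\nu=0$. For an arbitrary $\lambda$, take $a$ and $\nu$ from Lemma \ref{lem-fekete}. Then
$$\log_n\alpha(G^\lambda)\geq a\log_n\alpha(G^\nu)\geq(1-o(1))\,a\phi(\nu)\geq\phi(\lambda)-\big(\epsilon/2+o(1)\big)|\lambda|,$$
where the $o(1)$-terms do not depend on $\lambda$.

For the upper bound, note that $G^\lambda$ is a disjoint union of at most $|U|^{|\lambda|}$ graphs of the form $F=\prod_{u\in U}F_u^{k_u}$, where the exponents $k_u$ of the elements owned by $i$ add up to $\lambda_i$. Fix such a graph $F$. For $h\geq1$, let
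$$L_{\nu,h}=\{u\in U_\nu:k_u\geq h\},$$
and let $\mu_{\nu,h}\in\N^t$ count the elements of $L_{\nu,h}$ according to their owners. Then $\mu_{\nu,h}\leq\nu$ and $\sum_{\nu,h}\mu_{\nu,h}=\lambda$. In particular, at most $|\lambda|$ of the sets $L_{\nu,h}$ are nonempty.

Order each $U_\nu\times[b]$ by nonincreasing values of $k_u$, and let $\sigma$ be the selection which takes the first $\lfloor bR(\nu)\rfloor$ pairs from each. Every set $L_{\nu,h}\times[b]$ is an initial segment, so
$$\big|\sigma\cap(L_{\nu,h}\times[b])\big|=\min\big\{b|\mu_{\nu,h}|,\lfloor bR(\nu)\rfloor\big\}\geq bR(\mu_{\nu,h})-1.$$
The graph $F$ is a product of $b|\lambda|$ graphs $H_P$. Summing over the nonempty sets $L_{\nu,h}$ and using the subadditivity of $R$, we see that the number of these factors with $p_\sigma\in P$ is
$$\sum_{(u,a)\in\sigma}k_u=\sum_{\nu,h}\big|\sigma\cap(L_{\nu,h}\times[b])\big|\geq bR(\lambda)-|\lambda|.$$
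By Theorem \ref{thm-haemers} and Lemma \ref{lem-rank},
$$\alpha(F)\leq\rk_{p_\sigma}(F)\leq N^{b\phi(\lambda)+(1+o(1))|\lambda|}.$$
The $o(1)$-term does not depend on $\lambda$ or on $F$, as the set of primes is fixed. Adding these bounds over all the graphs $F$, we conclude that
$$\log_n\alpha(G^\lambda)\leq\phi(\lambda)+\big(1/b+o(1)\big)|\lambda|.$$
Since $1/b<\epsilon$, the first condition holds for all large $n$.
\end{proof}

\end{document}
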